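\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of Ampleness Modulo Infinity for Complex Hyperbolic Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Xb$ be the Mumford compactification of a noncompact ball quotient $X=\Bn/\Gamma$ of finite volume, and let $D=\Xb-X$. A theorem of Wong states that $T^*_{\Xb}$ is ample modulo $D$ once the canonical radii of the cusps and the injectivity radius of the interior exceed constants depending on $n$. We deduce this from Kodaira's embedding theorem, with constants independent of $n$. To do so we write down a smooth metric of positive curvature on the bundle of $1$-forms whose pull-back to $D$ vanishes. The curvature estimate comes down to differentiating one matrix entry.
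\end{abstract}

\section{Introduction}

A quotient of a bounded symmetric domain by a torsion-free lattice is hyperbolic, but its compactifications need not be, as modular curves of small level show. Hyperbolicity away from the boundary returns when the lattice is small enough. Nadel \cite{Nad} proved that an arithmetic quotient has a finite cover in whose compactification every nonconstant entire curve lies at infinity. This article concerns a counterpart of that result for symmetric differentials on ball quotients.

Let $X=\Bn/\Gamma$, $n\geq2$, be a noncompact quotient by a torsion-free lattice, arithmetic or not, with the metric $g$ of holomorphic sectional curvature $-2$. Let $\Xb$ be its Mumford compactification and $D=\Xb-X$. As in \cite{Won}, $\Xb$ is taken to have no orbifold points (see \S\ref{mum}). For a vector bundle $F$ on $\Xb$, let $\pi:\PP F^*\to\Xb$ be the bundle of lines in $F^*$. We call $F$ {\bf ample modulo $D$} if, for some $\ell\geq1$, the global sections of $\OO_{\PP F^*}(\ell)$ embed $\PP F^*-\pi^{-1}(D)$ in a projective space.\footnote{The wording of the definition in \cite{Won} suppresses the power $\ell$, but the proof there works with $\OO(\ell)$ for $\ell\geq n+2$. Compare the definition in \cite{Cad}.} Our purpose is to give a short proof of the following theorem.

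\begin{theorem}[Main Theorem, cf.\ Theorem 1.2, Wong \cite{Won}]\label{main}
Let $b_1,\dots,b_k$ be the cusps of $\Gamma$, with canonical radii $r_1,\dots,r_k$. Let $\Omega_{b_1},\dots,\Omega_{b_k}\subset\Xb$ be pairwise disjoint cusp neighbourhoods, $\Omega'$ the complement of their union, and $d(\Omega')$ the least injectivity radius of $X$ at a point of $\Omega'$.

There are constants $r^*<1$ and $d^*$, depending at most on $n$, such that $T^*_{\Xb}$ is ample modulo $D$ whenever $d(\Omega')\geq d^*$ and $r_j\geq r^*$ for all $j$.
\end{theorem}

We obtain $r^*=2/3$ and $d^*=5$ in every dimension, and the embedding is given by symmetric differentials vanishing along $D$. As in \cite{Won}, there is a consequence for a {\bf tower of coverings}, that is, a decreasing sequence of normal subgroups $\Gamma_m\subset\Gamma$ of finite index with trivial intersection.

\begin{corollary}\label{tower}
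Given a tower of coverings, there is $m$ such that, for every subgroup $\Gamma'\subset\Gamma_m$ of finite index, the cotangent bundle of the Mumford compactification of $\Bn/\Gamma'$ is ample modulo the boundary.
\end{corollary}

The bundle $T^*_{\Xb}$ is never ample, because along $D$ it has the flat quotient $T^*_D$. We therefore work with the locally free subsheaf
\[
E:=\ker\bigl(T^*_{\Xb}\to T^*_D\bigr)=T^*_{\Xb}(\log D)\otimes\OO(-D),
\]
which agrees with $T^*_{\Xb}$ over $X$.

\begin{theorem}\label{pos}
If the cusps have pairwise disjoint neighbourhoods of radii greater than $e^{-1/2}$, then $E$ carries a smooth Hermitian metric which is Nakano positive on all of $\Xb$.
\end{theorem}

The Main Theorem follows at once by Kodaira's embedding theorem. The proof of Theorem \ref{pos} rests on one observation. In Siegel coordinates, the dual of the Bergman metric is a scalar function times a matrix with pluriharmonic entries. Such a matrix has semipositive curvature, just as the Hodge metric $\operatorname{Im}Z$ does over the Siegel upper half space. To make the metric extend over $D$, it is enough to change the scalar and one diagonal entry, so only these two functions have to be differentiated.

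Earlier proofs use metrics which are singular along $D$. Wong \cite{Won} solves weighted $\bar\partial$-equations on $\PP T_X$, and treats base points, tangents and pairs of points separately in the cusps and in the interior. Cadorel \cite{Cad} obtains ampleness modulo $D$ for sufficiently ramified covers, using Boucksom's volume formula and the positivity theorem of Bakker--Tsimerman \cite{BT}.

The closest work is that of Memariansorkhabi \cite[Theorems A and B]{Mem}. His results show that $E$ is ample, and that $T^*_{\Xb}$ is ample modulo $D$, when the uniform depth of the cusps exceeds $4\pi$. This is the hypothesis of Theorem \ref{pos}, so the use of $E$ and the dimension-free threshold are due to him. His proof computes the Chern form of a singular metric on the projectivized logarithmic bundle, controls its growth at the boundary, and passes to intersection numbers. Our contribution is the smooth metric, which makes these steps unnecessary. Apart from Kodaira's theorem we need only the description of $\Xb$ as a complex manifold.

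The idea of closing a cusp by changing the warping functions of the metric goes back to Hummel--Schroeder \cite{HS}; see also Sarem \cite{Sar}. Their metrics live on $T_{\Xb}$, where the curvature cannot have a strict sign along $D$. Replacing the logarithm of the height by a nearly linear function, as we do below, is suggested at the end of \cite[\S3]{BT}.

In \S\ref{mum} we fix coordinates at infinity. The curvature estimate is proved in \S\ref{metric}, and Theorem \ref{pos} in \S\ref{constr}. The Main Theorem and Corollary \ref{tower} are deduced in \S\ref{amp}. The proof in \cite{Won} also gives a range of degrees, $\ell\geq n+2$, which is not part of the statement. We recover it in \S\ref{degree}, on which nothing else depends.

\section{Description of the Mumford Compactification}\label{mum}

Fix a cusp $b$ with stabilizer $\Gamma_b$, and realize the ball as $\{\operatorname{Im}\zeta_n>|\zeta'|^2\}\subset\mathbb{C}^{n-1}\times\mathbb{C}$ with $b$ at infinity. The vertical translations in $\Gamma_b$ form an infinite cyclic group $Z_b$, generated by $\zeta_n\mapsto\zeta_n+\tau$ with $\tau>0$. We remove $\tau$ from the notation by putting
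\[
z'=\sqrt{4\pi/\tau}\;\zeta',\qquad z_n=-2\pi\ii\,\zeta_n/\tau,\qquad w=e^{-z_n}.
\]
Then $Z_b$ is generated by $z_n\mapsto z_n+2\pi\ii$, and the ball becomes $S=\{t>0\}$, where
\begin{equation}\label{t}
t:=z_n+\bar z_n-|z'|^2,\qquad e^{-t}=|w|^2e^{|z'|^2}.
\end{equation}
The elements of $\Gamma_b$ are Heisenberg isometries: they preserve $t$ and act on $z'$ by affine unitary maps. Having no orbifold points means that $\Gamma_b/Z_b$ acts freely on $\mathbb{C}^{n-1}$ for every $b$. This holds in the setting of \cite{Won}, where $\Gamma_b$ acts on $z'$ by translations; the definition of the canonical radius there presupposes it.

We recall the construction of the compact complex manifold $\Xb$ from \cite{AMRT,Mok}. The map $(z',w)$ identifies $S/Z_b$ with $\{0<|w|^2e^{|z'|^2}<1\}$. One adds the hypersurface $\{w=0\}$ and divides by $\Gamma_b/Z_b$. This attaches a compact divisor $D_b=\{w=0\}$, along which $(z',w)$ are local coordinates. For large $t_b$, the sets
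\[
\Omega_b=D_b\cup\bigl(\{t>t_b\}/\Gamma_b\bigr),
\]
one for each of the finitely many cusps, are disjoint open subsets of $\Xb=X\cup\coprod_b D_b$.

\begin{definition}
Whenever $\{t>t_b\}/\Gamma_b\to X$ is injective, we call $\Omega_b$ a {\bf cusp neighbourhood} of {\bf level} $t_b$ and {\bf radius} $e^{-t_b/2}$. The largest such radius is the {\bf canonical radius} of $b$.
\end{definition}

The horoball $\{\operatorname{Im}\zeta_n-|\zeta'|^2>u\}$ has level $4\pi u/\tau$. Its radius is thus $e^{-2\pi u/\tau}$, as in \cite{Won}, and its depth $\tau/u$ in the sense of \cite{BT,Mem} is $4\pi/t_b$. The hypothesis of Theorem \ref{pos} says that $t_b<1$ for all $b$.

We identify real $(1,1)$-forms with Hermitian forms, writing $|\alpha|^2$ for $\ii\,\alpha\wedge\bar\alpha$ and $|dz'|^2$ for $\sum_{j<n}|dz_j|^2$. For any smooth function $f$ of one variable,
\begin{equation}\label{chain}
\partial t=dz_n-\sum_{j<n}\bar z_j\,dz_j,\qquad
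-\ddbar f(t)=f'(t)\,|dz'|^2-f''(t)\,|\partial t|^2 .
\end{equation}
In particular, the K\"ahler form of $g$ is
\begin{equation}\label{omega}
\omega=-\ddbar\log t=\frac{|dz'|^2}{t}+\frac{|\partial t|^2}{t^2},
\end{equation}
and the Riemannian metric is twice this Hermitian form.

\begin{lemma}\label{inj}
For pairwise disjoint cusp neighbourhoods with complement $\Omega'$, every level satisfies $t_b\leq\sqrt2\,\pi/d(\Omega')$.
\end{lemma}

\begin{proof}
The preimage of $X-\Omega'$ in the ball is a disjoint union of open horoballs, so a point with $t=t_b$ projects into $\Omega'$. From this point, the path $(z',z_n+\ii\,s)$, $0\leq s\leq2\pi$, projects to a noncontractible loop. By (\ref{omega}) its length is $2\sqrt2\,\pi/t_b$, and this is at least $2d(\Omega')$.
\end{proof}

\section{Curvature of Invariant Metrics Near Infinity}\label{metric}

Let $(F,h)$ be a Hermitian holomorphic vector bundle on a complex manifold $M$. In a holomorphic frame, its curvature is the Hermitian form on $T_M\otimes F$ given by
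\begin{equation}\label{curv}
\Theta(h)(u)=-\sum\partial_j\partial_{\bar k}h_{\alpha\bar\beta}\,u_{j\alpha}\bar u_{k\beta}
+\sum h^{\mu\bar\nu}c_\nu\bar c_\mu,\qquad
c_\nu=\sum\partial_jh_{\alpha\bar\nu}\,u_{j\alpha}.
\end{equation}
The second sum is nonnegative. For a real $(1,1)$-form $\theta$, we write $\Theta(h)\geq\theta$ if $\Theta(h)-\theta\otimes h$ is positive semidefinite. In that case $\Theta(e^fh)\geq\theta-\ddbar f$ for every smooth real function $f$. The metric is {\bf Nakano positive} if $\Theta(h)$ is positive definite.

Let $A$ and $B>0$ be smooth real functions of $t>0$. Define a metric $h_{A,B}$ on $T^*_S$ by declaring the coframe
\[
dz_1,\ \dots,\ dz_{n-1},\ \partial t
\]
to be orthogonal, with squared lengths $e^A,\dots,e^A,e^AB$. This metric is $\Gamma_b$-invariant. By (\ref{omega}), the dual $g^*$ of $g$ is the case $A=\log t$, $B=t$.

\begin{lemma}\label{key}
If $B'\leq1$ and $B''\leq0$, then
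\[
\Theta(h_{A,B})\ \geq\ \Bigl(A'-\frac{1-B'}{B}\Bigr)|dz'|^2-A''\,|\partial t|^2 .
\]
In particular $\Theta(g^*)\geq\omega$.
\end{lemma}

\begin{proof}
Since $dz_n=\partial t+\sum_{j<n}\bar z_jdz_j$, the matrix of $h_{A,B}$ in the holomorphic frame $dz_1,\dots,dz_n$ is $e^AH$, where
\begin{equation}\label{H}
H=\begin{pmatrix}I_{n-1}&z'\\ (\bar z')^{\mathsf T}&|z'|^2+B(t)\end{pmatrix}.
\end{equation}
All entries of $H$ are pluriharmonic except the last, for which (\ref{chain}) gives
\[
\ddbar H_{n\bar n}=(1-B')\,|dz'|^2+B''\,|\partial t|^2\leq(1-B')\,|dz'|^2 .
\]
Write $u=\sum_j\partial_j\otimes u_j$ with $u_j=\sum_\alpha u_{j\alpha}dz_\alpha$. In the orthogonal coframe, the coefficient of $\partial t$ in $u_j$ is $u_{jn}$, so $B|u_{jn}|^2\leq|u_j|_H^2$. Dropping the second sum in (\ref{curv}), we get
\[
\Theta(H)(u)\geq-(1-B')\sum_{j<n}|u_{jn}|^2\geq-\frac{1-B'}{B}\sum_{j<n}|u_j|_H^2 .
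\]
That is, $\Theta(H)\geq-\frac{1-B'}{B}|dz'|^2$. The factor $e^A$ adds $-\ddbar A(t)=A'|dz'|^2-A''|\partial t|^2$.
\end{proof}

\section{The Construction of a Metric of Positive Curvature}\label{constr}

\begin{proof}[Proof of Theorem \ref{pos}]
Fix $c<1$ greater than all the levels $t_b$. Choose a smooth function $A$ on $(0,\infty)$ with $A''<0$ and
\[
A=\log t\quad\text{for }t\leq c,\qquad A=t-e^{-t}+C\quad\text{for large }t,
\]
where $C$ is some constant. This is possible because $1/c>1$: take $N>c$ with $1+e^{-N}<1/c$, join $1/t$ on $(0,c]$ to $1+e^{-t}$ on $[N,\infty)$ by a smooth function with negative derivative, and integrate. Since $A'$ decreases to $1$, we have $A'>1$ everywhere.

Choose a smooth concave function $B$ which equals $t$ for $t\leq2$ and is constant for $t\geq3$. Then $0\leq B'\leq1$ and $(1-B')/B\leq\frac12$. Lemma \ref{key} gives
\begin{equation}\label{bound}
\Theta(h_{A,B})\geq\tfrac12|dz'|^2-A''\,|\partial t|^2>0 .
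\end{equation}
Let $h$ be $h_{A,B}$ on each $\Omega_b-D_b$ and $g^*$ elsewhere. The two metrics agree for $t_b<t\leq c$, so $h$ is a smooth metric on $T^*_X=E|_X$. It is Nakano positive, by (\ref{bound}) and because $\Theta(g^*)\geq\omega$.

It remains to look near a point of $D$, where $t$ is large. There $E$ has the holomorphic frame
\[
w\,dz_1,\ \dots,\ w\,dz_{n-1},\ w\,dz_n=-dw .
\]
By (\ref{t}), the matrix of $h$ in this frame is
\[
|w|^2e^AH=\exp\bigl(C-|z'|^2-|w|^2e^{|z'|^2}\bigr)\,H .
\]
As $B$ is constant here, the positive definite matrix $H$ in (\ref{H}) depends only on $z'$. So $h$ extends across $\{w=0\}$ as a smooth Hermitian metric on $E$. Moreover $-A''=e^{-t}=|w|^2e^{|z'|^2}$, so (\ref{bound}) reads
\[
\Theta(h)\geq\tfrac12|dz'|^2+e^{|z'|^2}\Bigl|dw+w\sum_{j<n}\bar z_j\,dz_j\Bigr|^2 .
\]
By continuity this also holds at $w=0$, where the right side is still positive definite.
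\end{proof}

\section{Ampleness Modulo Infinity}\label{amp}

A Nakano positive metric on $F$ is in particular positive on decomposable tensors, so it induces a metric of positive curvature on $\OO_{\PP F^*}(1)$ \cite{Gri}. Kodaira's embedding theorem therefore takes the following form.

\begin{theorem}[Kodaira \cite{Kod}, Griffiths \cite{Gri}]\label{kod}
Let $F$ be a Nakano positive vector bundle and $L$ a holomorphic line bundle on a compact complex manifold $M$. For all large $\ell$, the space $H^0(M,S^\ell F\otimes L)=H^0(\PP F^*,\OO(\ell)\otimes\pi^*L)$ embeds $\PP F^*$ in a projective space.
\end{theorem}

\begin{proof}[Proof of Main Theorem (Theorem \ref{main})]
Take $r^*=2/3$ and $d^*=5$. Lemma \ref{inj} gives $t_b\leq\sqrt2\,\pi/5<1$ for every cusp. (If the $\Omega_b$ have the canonical radii, then $t_b<1$ follows from $2/3>e^{-1/2}$ as well, so either hypothesis suffices.) By Theorems \ref{pos} and \ref{kod}, for large $\ell$ the space
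\[
H^0\bigl(\Xb,S^\ell E\otimes\OO(-D)\bigr)\subset H^0\bigl(\Xb,S^\ell T^*_{\Xb}\bigr)=H^0\bigl(\PP T_{\Xb},\OO(\ell)\bigr)
\]
embeds $\PP E^*$. Its elements are symmetric differentials on $\Xb$ vanishing along $D$. Over $X$ we have $E=T^*_X$ and $\OO(-D)=\OO$, so they embed $\PP T_X=\PP T_{\Xb}-\pi^{-1}(D)$. The map remains an embedding when the other sections of $\OO(\ell)$ are added.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
Fix pairwise disjoint cusp neighbourhoods $\Omega_b$ in $\Xb$. Since $\bigcap_m\Gamma_m=\{1\}$, we can choose $m$ with $[Z_b:Z_b\cap\Gamma_m]>t_b$ for each of the finitely many $b$. The horoballs lying over the $\Omega_b$ give pairwise disjoint cusp neighbourhoods for $\Gamma'$. At a cusp $\gamma b$, $\gamma\in\Gamma$, passing from $\Gamma$ to $\Gamma'$ multiplies $\tau$ by $[Z_b:Z_b\cap\gamma^{-1}\Gamma'\gamma]$, and hence divides the level by this index. The index exceeds $t_b$ because $\gamma^{-1}\Gamma'\gamma\subset\Gamma_m$. So all the new levels are less than $1$, which is all that the preceding proof uses.
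\end{proof}

\section{A Complement on the Degree}\label{degree}

The proof of the Main Theorem is complete, but Kodaira's theorem does not specify $\ell$. For this one can use $L^2$-estimates, as Wong does. Lemma \ref{key} allows us to apply them on $X$ itself.

\begin{proposition}\label{eff}
Suppose $d(\Omega')\geq9(n+3)$ and $\ell\geq n+2$. Then the sections of $S^\ell T^*_{\Xb}$ vanishing along $D$ realize arbitrary $1$-jets at any two distinct points $p,q\in X$. Hence, as sections of $\OO(\ell)$ on $\PP T_X$, they have no base point and separate points and tangents.
\end{proposition}

We use the following form of the theorem of Andreotti--Vesentini and H\"ormander.

\begin{theorem}[cf.\ Th\'eor\`eme 5.1, Demailly \cite{Dem}]\label{hor}
Let $(M,\omega)$ be a complete K\"ahler manifold and $(F,h)$ a Hermitian holomorphic vector bundle with $\Theta(h)\geq\lambda\omega$. Let $\Phi$ be a quasi-plurisubharmonic function with $\ddbar\Phi\geq-\mu\omega$, where $\mu<\lambda$ are constants. If $f$ is a $\bar\partial$-closed $(0,1)$-form with values in $K_M\otimes F$ and $\int|f|^2e^{-\Phi}\omega^{\dim M}<\infty$, then $f=\bar\partial v$ for some $v$ with $\int|v|^2e^{-\Phi}\omega^{\dim M}<\infty$.
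\end{theorem}

\begin{proof}[Proof of Proposition \ref{eff}]
Away from their poles, the weights below are $C^1$ with locally bounded second derivatives. Their Hessians can therefore be estimated piece by piece.

\medskip\noindent\emph{The weight at infinity} (cf.\ \cite[\S3]{BT}). By Lemma \ref{inj}, $\varepsilon:=\max_b t_b<1/(2n+6)$. Put $\varphi=t_b\log(t/t_b)+t_b-t$ on each $\Omega_b-D_b$, and $\varphi=0$ on $\Omega'$. Since $-t$ is plurisubharmonic, $\ddbar\varphi\geq-\varepsilon\omega$.

\medskip\noindent\emph{The weight at a point.} Let $a=4(n+1)$. For every $p\in X$ we construct a function $\psi_p$, bounded above and continuous off $p$, such that
\[
\ddbar\psi_p\geq-\omega,\qquad \psi_p=a\log\operatorname{dist}(\cdot,p)^2+O(1)\quad\text{near }p .
\]
Take ball coordinates $x$ centred at a lift of $p$, so that $\omega=-\ddbar\log(1-|x|^2)$. The function $G=a\log|x|^2+\log(1-|x|^2)$ attains its maximum on the sphere $|x|^2=a/(a+1)$. This sphere has radius $R=\sqrt2\operatorname{arsinh}\sqrt a$, and $2R+1<d(\Omega')$. If $\operatorname{dist}(p,\Omega')\leq R+1$, the closed ball of radius $R$ about $p$ embeds in $X$, because the injectivity radius is $1$-Lipschitz. Following Hwang--To \cite{HT}, let $\psi_p$ be $G-\max G$ on this ball and $0$ elsewhere.

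Otherwise $p$ lies in some $\Omega_b$. The translation $\rho_s(z)=(z',z_n-s/2)$ commutes with $\Gamma_b$ and lowers $t$ by $s$. Choose $0<s<t(p)-t_b$ so that $p_0=\rho_s(p)$ has distance $R+1$ from $\Omega'$. Then $\psi_{p_0}$ is already defined and vanishes near $\{t=t_b\}$. Put $\psi_p=0$ outside $\Omega_b$, and on $\Omega_b-D_b$ put
\[
\psi_p=\begin{cases}
\varphi/t_b,& t\leq t_b+s,\\[1mm]
(\psi_{p_0}-\log t)\circ\rho_s+\log t-s/t_b,& t\geq t_b+s.
\end{cases}
\]
The two expressions agree to first order at $t=t_b+s$, and $\psi_p-\log t$ is plurisubharmonic on each piece. The second expression is bounded above because $\log(t/(t-s))$ is. So $\psi_p$ has the required properties.

\medskip\noindent\emph{The sections.} Let $F=S^\ell T^*_X\otimes K_X^{-1}$. Lower bounds for $\Theta$ add under tensor products, and $S^\ell T^*_X$ is a holomorphic orthogonal summand of $(T^*_X)^{\otimes\ell}$. Also $K_X$ has curvature $(n+1)\omega$, since $\det g^*=t^{n+1}$. So Lemma \ref{key} shows that $F$ has curvature at least $\lambda\omega$, with $\lambda=\ell-n-1\geq1$. As $\ell+1\leq(n+3)\lambda$, Theorem \ref{hor} applies with
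\[
\Phi=(\ell+1)\varphi+\tfrac14(\psi_p+\psi_q),\qquad \mu=(\ell+1)\varepsilon+\tfrac12<\lambda .
\]
Let $\eta$ be a smooth compactly supported section of $S^\ell T^*_X$, holomorphic near $p$ and $q$ and with the given $1$-jets. Solve $\bar\partial v=\bar\partial\eta$ with $\int|v|^2e^{-\Phi}\omega^n<\infty$. Near $p$ and $q$, the section $v$ is holomorphic and $e^{-\Phi}$ is comparable to $\operatorname{dist}^{-2(n+1)}$, so $v$ vanishes to order at least $2$. Thus $\sigma=\eta-v$ is holomorphic on $X$ and has the given jets.

Near a point of $D$, write $\sigma=-v=\sum_{|I|=\ell}f_I\,dz^I$. Up to positive constants, $|\sigma|^2\geq\sum|f_I|^2$, and $e^{-\Phi}\omega^n$ dominates $|w|^{-2(\ell+2)}t^{-\ell-n-2}$ times Lebesgue measure in $(z',w)$. Since $|w|^{-2}t^{-\ell-n-2}\to\infty$ as $w\to0$, each $f_I/w^{\ell+1}$ is square integrable, and so extends holomorphically across $D$. Hence $\sigma$ extends to a section of $S^\ell E\otimes\OO(-D)$.

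The last assertion of the proposition follows because $\OO(\ell)$ is very ample on each fibre of $\PP T_X\to X$.
\end{proof}

\end{document}
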